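\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\uc}{\mathrm{uc}}

\begin{document}

\title{Minimizing Robinson Violations is Equivalent to Min UnCut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric matrix is Robinsonian if its index set has an ordering in which every triple satisfies the Robinson inequality. For other matrices, a standard goal of seriation is to minimize the number of violated inequalities, or their total violation. We show that this minimum agrees, within a factor of $9$, with the least weight of a set of triples meeting all inverting walks, a family of obstructions that generalizes weighted asteroidal triples. It follows that both versions of the problem are equivalent to Min UnCut for approximation, up to constant factors and a polynomial change of size. In particular, they can be approximated within $O(\sqrt{\log n})$ for arbitrary $n\times n$ matrices, and they inherit the hardness of Min UnCut already for $0/1$ matrices. We also obtain certificates that a matrix is far from being Robinsonian.
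\end{abstract}

\section{Introduction}

\subsection{Background}

In the seriation problem one is given a symmetric matrix $A$ of similarities on a set $V$ of $n$ objects, and one looks for a linear order that keeps similar objects together. The ideal situation was described by Robinson \cite{Rob}. An ordered triple $(x,y,z)$ of distinct elements is a {\em Robinson triple} if
\begin{equation}\label{eq:rob}
A_{xz}\le \min\{A_{xy},A_{yz}\}.
\end{equation}
The matrix is {\em Robinsonian} if there is a linear order $\pi$ such that (\ref{eq:rob}) holds whenever $x\prec_\pi y\prec_\pi z$. This property can be tested in time $O(n^2)$ \cite{PF}.

Laurent, Seminaroti and Tanigawa \cite{LST} identified the obstructions. A path $(v_0,\dots,v_k)$ {\em avoids} an element $y$ outside it if none of the triples $(v_{i-1},y,v_i)$ is Robinson. Three elements form a {\em weighted asteroidal triple} if any two of them are joined by a path avoiding the third. The main theorem of \cite{LST} says that $A$ is Robinsonian exactly when it has no such triple. That paper ends by asking whether its obstructions can help in finding good Robinsonian approximations.

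This question matters because observed similarities are rarely Robinsonian. One then looks for an order that violates (\ref{eq:rob}) as little as possible. With $[t]_+=\max\{t,0\}$, put
\[
\delta(x,y,z)=\bigl[A_{xz}-\min\{A_{xy},A_{yz}\}\bigr]_+ .
\]
For $p\ge 0$, using the convention $0^0=0$, define
\[
\Gamma_p(A,\pi)=\sum_{x\prec_\pi y\prec_\pi z}\delta(x,y,z)^p,
\qquad
\Gamma_p(A)=\min_\pi\Gamma_p(A,\pi).
\]
Thus $\Gamma_0$ counts the non-Robinson triples of an order and $\Gamma_1$ adds up their violations. Charging separately for the two inequalities contained in (\ref{eq:rob}) changes these quantities by a factor of at most $2$, and gives the {\em anti-Robinson events} and {\em anti-Robinson deviations} of the data analysis literature \cite{Chen,HHB}. Criteria of this kind are optimized in practice by dynamic programming, branch and bound, or heuristics \cite{HAM,BS,HHB}. Ghandehari and Janssen \cite{GJ} studied a normalized form of the total violation. They proved that an ordered matrix with bounded entries for which it is small is close, in normalized $\ell_1$ distance, to one with no violation.

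Little seems to be known about approximating $\Gamma_p(A)$. If no row of $A$ has two equal off-diagonal entries, then every three elements have exactly one correct middle element. Minimizing $\Gamma_0$ is then an instance of fully dense betweenness, for which Karpinski and Schudy \cite{KS} gave an approximation scheme. We know of no earlier multiplicative guarantee for $\Gamma_0$ in the presence of ties, even for $0/1$ matrices, or for $\Gamma_1$. A different problem, fitting a Robinsonian matrix in the maximum norm, was studied in \cite{CFS,CS}, where a $16$-approximation was obtained.

In this paper we characterize $\Gamma_p(A)$, up to a constant factor, by a family of obstructions. We deduce that minimizing $\Gamma_p$ is as hard to approximate as a classical cut problem, and no harder.

\subsection{The case of graphs}\label{sec:graphs}

The adjacency matrix of a graph is Robinsonian exactly when the graph is a unit interval graph \cite{Roberts}. For such a matrix $\Gamma_p$ does not depend on $p$, and two familiar problems appear at the two extremes of density.

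If the graph is sparse, then a typical vertex placed between the ends of a long edge creates a violation. So $\Gamma_0$ resembles the cost of a linear arrangement.

If the complement is sparse, then a typical vertex placed {\em outside} the ends of a non-edge creates a violation. Each vertex should therefore separate as many non-edges as possible. This leads to {\em Min UnCut}: given a simple graph $G$, partition its vertices into two parts so as to minimize the number of edges with both ends in the same part. We denote this minimum by $\uc(G)$.

\begin{theorem}[\cite{ACMM}]\label{thm:acmm}
Min UnCut on graphs with $m$ vertices can be approximated within a factor $O(\sqrt{\log m})$ in randomized polynomial time.
\end{theorem}

Under the Unique Games Conjecture it is NP-hard to approximate Min UnCut within any constant factor \cite{KKMO,MOO}. A recent preprint \cite{OAI} establishes the same conclusion without the conjecture.

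\subsection{Structural characterization of nearly Robinsonian matrices}

Since $\delta(x,y,z)=\delta(z,y,x)$, we identify a triple with its reverse. In a path avoiding $y$, one element moves while $y$ stays fixed. In the following obstruction, two elements take turns moving until they have changed places.

\begin{definition}\label{def:walk}
A {\em step} transforms an ordered pair of distinct elements by keeping one coordinate $y$ and replacing the other coordinate $x$ by an element $z$, where $(x,y,z)$ is a non-Robinson triple. The step {\em uses} this triple. An {\em inverting walk} is a sequence of steps leading from some pair $(u,v)$ to $(v,u)$.

Give each non-Robinson triple the weight $\delta(x,y,z)^p$. We let $\tau_p(A)$ be the minimum weight of a set $F$ of such triples that {\em meets} every inverting walk, in the sense that every inverting walk uses a member of $F$.
\end{definition}

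A weighted asteroidal triple $\{x,y,z\}$ gives an inverting walk: its three paths lead from $(x,y)$ to $(z,y)$, then to $(z,x)$, and then to $(y,x)$. Our main structural result is the following.

\begin{theorem}\label{thm:main}
For every symmetric matrix $A$ and every $p\ge0$,
\[
\tau_p(A)\ \le\ \Gamma_p(A)\ \le\ 9^{\max\{1,p\}}\,\tau_p(A).
\]
\end{theorem}

There is no additive error, and the factor depends neither on the size of $A$ nor on its entries. The proof is algorithmic, and it gives one half of the next theorem.

\begin{theorem}\label{thm:equiv}
Fix an integer $p\ge0$ and a nondecreasing function $\alpha\ge1$.
\begin{description}
\item[(i)] If Min UnCut has a polynomial time $\alpha(m)$-approximation on graphs with $m$ vertices, then minimizing $\Gamma_p$ on rational $n\times n$ matrices has a polynomial time approximation with ratio $9^{\max\{1,p\}}(\alpha(n^9)+1)$.
\item[(ii)] If minimizing $\Gamma_p$ has a polynomial time $\alpha(n)$-approximation on $0/1$ matrices of size $n$, then Min UnCut has a polynomial time approximation with ratio $2\alpha(2m^3)$.
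\end{description}
Both reductions are deterministic, and they also apply to randomized algorithms.
\end{theorem}

Together with the results quoted in Section \ref{sec:graphs}, this gives the following.

\begin{corollary}\label{cor:main}
The number of non-Robinson triples, their total violation, the number of anti-Robinson events and the sum of anti-Robinson deviations can each be minimized within a factor $O(\sqrt{\log n})$ in randomized polynomial time. Each has a constant factor approximation if and only if Min UnCut has one. In particular, by \cite{OAI} or under the Unique Games Conjecture, achieving any constant factor is NP-hard, even for $0/1$ matrices.
\end{corollary}

Several ingredients come from earlier work. Inverting walks are the matrix analogue of the odd cycles in McConnell's certificate for the consecutive-ones property \cite{McC}, and of the invertible pairs of Feder, Hell, Huang and Rafiey \cite{FHHR}. Those papers concern exact recognition, which corresponds to the case $\tau_p(A)=0$. Our algorithm sorts a tournament by pivoting, as in Ailon, Charikar and Newman \cite{ACN} and Ailon and Mohri \cite{AM}, with pivots chosen deterministically in the spirit of \cite{vZW}. The recent preprint \cite{MLA} on minimum linear arrangement also draws on \cite{ACMM} and \cite{ACN}. That problem is a special case of our framework, and we claim no novelty for it. The reduction in Theorem \ref{thm:equiv}(ii) adapts a construction of Garey, Johnson and Stockmeyer \cite{GJS}.

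The key point here is a four-point inequality satisfied by the violations of every symmetric matrix (Lemma \ref{lem:four}). We prove that this inequality alone keeps the loss from pivoting bounded.

\subsection{Organization of the paper}

Section \ref{sec:prel} relates inverting walks to tournaments and introduces the four-point inequality and the splitting operation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In Section \ref{sec:app} we prove Theorem \ref{thm:equiv}, and then treat certificates, matrices with few violations, and rectangular data.

\section{Preliminary results}\label{sec:prel}

\subsection{Tournaments and inverting walks}

A {\em tournament} $T$ on $V$ contains exactly one of the arcs $u\to v$ and $v\to u$ for any distinct $u,v\in V$. We view a linear order as a transitive tournament.

A {\em triple cost} is a nonnegative function $g$ on ordered triples of distinct elements, with $g(x,y,z)=g(z,y,x)$. The cost of a tournament is
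\[
g(T)=\sum_{x\to y\to z}g(x,y,z),
\]
where the sum runs over the directed paths with two arcs, which we call {\em $2$-paths}. A transitive tournament on three elements has one $2$-path. A cyclic triangle has three, one for each middle element. For $g=\delta^p$ and a linear order $\pi$ we have $g(\pi)=\Gamma_p(A,\pi)$.

\begin{lemma}\label{lem:tour}
For $g=\delta^p$ we have $\tau_p(A)=\min_T g(T)$, where $T$ ranges over all tournaments on $V$.
\end{lemma}

\begin{proof}
Let $T$ be a tournament and let $F$ be the set of its non-Robinson $2$-paths, so that $F$ has weight $g(T)$. If a non-Robinson triple $(x,y,z)$ is not in $F$, then $x\to y$ holds if and only if $z\to y$ holds. Hence a step using this triple does not change whether the current ordered pair is an arc of $T$. Exactly one of $(u,v)$ and $(v,u)$ is an arc, so $F$ meets every inverting walk. Thus $\tau_p(A)\le g(T)$.

Conversely, let $F$ meet every inverting walk. Consider the undirected graph whose nodes are the ordered pairs of distinct elements and whose edges are the steps using triples outside $F$. The map $(u,v)\mapsto(v,u)$ is an automorphism of this graph, and by assumption it maps no component to itself. So it matches the components in pairs. Choose one component from each pair, and let the nodes of the chosen components be the arcs of a tournament $T$.

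Suppose that $x\to y\to z$ is a non-Robinson triple outside $F$. Then $(x,y)$ and $(z,y)$ lie in the same component, so $z\to y$, a contradiction. Hence $g(T)$ is at most the weight of $F$.
\end{proof}

\subsection{A four-point inequality}

For general triple costs, a cheap tournament need not yield a cheap order. We will need the following property.

\begin{definition}\label{def:adm}
Let $K\ge1$. A triple cost $g$ is {\em $K$-admissible} if
\begin{equation}\label{eq:adm}
g(x,y,z)\le K\bigl(g(x,w,z)+g(w,y,z)+g(y,x,z)\bigr)
\end{equation}
for all distinct $x,y,z,w\in V$.
\end{definition}

\begin{lemma}\label{lem:four}
For every symmetric matrix $A$, the cost $\delta^p$ is $1$-admissible if $0\le p\le1$, and $3^{p-1}$-admissible if $p\ge1$.
\end{lemma}

\begin{proof}
By the definition of $\delta$ and the symmetry of $A$,
\begin{align*}
A_{xz}-A_{wz}&\le\delta(x,w,z),\\
A_{wz}-A_{yz}&\le\delta(w,y,z),\\
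A_{yz}-A_{xy}&\le\delta(y,x,z).
\end{align*}
The sum of the first two inequalities bounds $A_{xz}-A_{yz}$, and the sum of all three bounds $A_{xz}-A_{xy}$. Since $\delta\ge0$, it follows that $\delta$ is $1$-admissible.

For $0\le p\le1$ the function $t\mapsto t^p$ is nondecreasing and subadditive on $[0,\infty)$, which gives the first assertion. The second follows from $(a+b+c)^p\le3^{p-1}(a^p+b^p+c^p)$.
\end{proof}

\subsection{Ordered partitions and splitting}

Fix a tournament $T$. For an ordered partition $\psi=(X_1,\dots,X_k)$ of $V$ into nonempty classes, let $T_\psi$ be the tournament that agrees with $T$ inside each class and directs all arcs from $X_i$ to $X_j$ for $i<j$.

Let $U$ be a class of $\psi$ and let $q\in U$. To {\em split at the pivot $q$} is to replace $U$ by the sequence
\[
\{u\in U:u\to q\},\qquad \{q\},\qquad \{u\in U:q\to u\},
\]
omitting empty sets. We denote the resulting ordered partition by $\psi_q$.

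\begin{lemma}\label{lem:split}
The tournament $T_{\psi_q}$ arises from $T_\psi$ by reversing exactly those arcs $a\to b$ inside $U$ for which $a\to b\to q\to a$ is a cyclic triangle. Every cyclic triangle of $T_{\psi_q}$ is a cyclic triangle of $T_\psi$.
\end{lemma}

\begin{proof}
An arc changes precisely when it goes from the last of the three new sets to the first. This is the first assertion. A cyclic triangle of $T_{\psi_q}$ must lie inside one class of $\psi_q$, where no arc has changed.
\end{proof}

\section{Structural characterization}\label{sec:main}

\subsection{Main result}

The following theorem says that, for admissible costs, requiring transitivity changes the optimum only by a constant factor.

\begin{theorem}\label{thm:round}
Let $g$ be a $K$-admissible triple cost and let $T$ be a tournament on $V$. Then one can find, with $O(n^5)$ arithmetic operations, a linear order $\pi$ such that
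\[
g(\pi)\le 9K^2\,g(T).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Linear orders are tournaments, so Lemma \ref{lem:tour} gives $\tau_p(A)\le\Gamma_p(A)$. For the other inequality, apply Theorem \ref{thm:round} to $g=\delta^p$ and a tournament of cost $\tau_p(A)$. By Lemma \ref{lem:four} we may take $9K^2=9^{\max\{1,p\}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:round}}\label{sec:proof}

We start from the partition with one class and split until all classes are singletons. Set $\beta=3K$. For a $3$-element set $t\subseteq V$, let $m_\psi(t)\in\{1,2,3\}$ be the number of classes of $\psi$ that meet $t$. Define
\[
\Phi(\psi)=\sum_{t\in\binom V3}\beta^{\,3-m_\psi(t)}\,g(T_\psi[t]),
\]
where $T_\psi[t]$ is the tournament induced on $t$.

For the initial partition we have $\Phi=\beta^2g(T)=9K^2g(T)$. When all classes are singletons, $T_\psi$ is a linear order and $\Phi$ is its cost. It is therefore enough to show that every class $U$ with $|U|\ge2$ contains a pivot that does not increase $\Phi$. We prove that
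\begin{equation}\label{eq:avg}
\sum_{q\in U}\bigl(\Phi(\psi_q)-\Phi(\psi)\bigr)\le0.
\end{equation}

Let $\Delta(q,t)$ be the change in the term of $t$ when $\psi$ is replaced by $\psi_q$. A split never increases the coefficient $\beta^{3-m_\psi(t)}$. Hence
\begin{equation}\label{eq:norev}
\Delta(q,t)\le0\quad\text{if splitting at $q$ reverses no arc inside $t$.}
\end{equation}

\begin{claim}\label{cl:in}
If $q\in t$, then $\Delta(q,t)\le0$.
\end{claim}

\begin{proof}
By (\ref{eq:norev}) and Lemma \ref{lem:split}, we may assume that $t$ is a cyclic triangle in $U$. After the split its only $2$-path is the one with middle element $q$, and this $2$-path was present before.
\end{proof}

We group the remaining terms of (\ref{eq:avg}) according to the $4$-element set $Q=t\cup\{q\}$, and put
\[
\Delta(Q)=\sum_{q\in Q\cap U}\Delta(q,Q\setminus\{q\}).
\]
It remains to show that $\Delta(Q)\le0$ for each $Q$. If $Q\cap U$ contains no cyclic triangle, this follows from (\ref{eq:norev}) and Lemma \ref{lem:split}. So let $Q=\{a,b,c,d\}$, where $a\to b\to c\to a$ is a cyclic triangle in $U$. There are two cases.

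\medskip\noindent
{\bf Case 1:} $d$ is a source or a sink of $T_\psi[Q]$. This always happens if $d\notin U$.

\begin{claim}\label{cl:one}
In Case 1 we have $\Delta(Q)\le0$.
\end{claim}

\begin{proof}
Reversing all arcs and the order of the classes changes no cost, so we may assume that $d$ is a sink. Then $d$ lies in no cyclic triangle of $T_\psi[Q]$, and no pivot in $Q$ reverses an arc of $T_\psi[Q]$ incident with $d$. If $d\in U$, the pivot $d$ leaves the term of $\{a,b,c\}$ unchanged.

The pivot $c$ separates $a$ from $b$ and reverses the arc between them. So the cost of $\{a,b,d\}$ changes from $g(a,b,d)$ to $g(b,a,d)$. The number of classes meeting this set grows from $2$ to $3$ if $d\notin U$, and from $1$ to $2$ if $d\in U$. Its coefficient therefore drops from $\beta\gamma$ to $\gamma$, where $\gamma=1$ in the first situation and $\gamma=\beta$ in the second. The pivots $a$ and $b$ act in the same way on $\{b,c,d\}$ and $\{c,a,d\}$.

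With $S=g(a,b,d)+g(b,c,d)+g(c,a,d)$, we obtain
\[
\Delta(Q)=\gamma\bigl(g(b,a,d)+g(c,b,d)+g(a,c,d)-\beta S\bigr).
\]
Inequality (\ref{eq:adm}) for $(x,y,z,w)=(b,a,d,c)$ reads $g(b,a,d)\le KS$. By cyclic symmetry, $g(c,b,d)\le KS$ and $g(a,c,d)\le KS$ as well. Since $\beta=3K$, the claim follows.
\end{proof}

\noindent
{\bf Case 2:} $Q\subseteq U$, and $T[Q]$ has neither a source nor a sink.

\begin{claim}\label{cl:two}
In Case 2 we have $\Delta(Q)\le0$.
\end{claim}

\begin{proof}
The outdegrees in $T[Q]$ are $2,2,1,1$. Rename the elements of outdegree two as $1,2$ with $1\to2$, and the others as $3,4$ with $3\to4$. The outdegrees determine the remaining arcs, and we get
\[
1\to2\to3\to4\to1,\qquad 1\to3,\qquad 2\to4 .
\]
The $2$-paths of this tournament are
\[
412,\quad 413,\quad 123,\quad 124,\quad 134,\quad 234,\quad 241,\quad 341 .
\]
Let $S=g(T[Q])$ be their total cost. Each pivot in $Q$ divides the other three elements into two classes, as follows.
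\[
\begin{array}{c|c|c|c}
\text{pivot}&\text{before the pivot}&\text{after the pivot}&\text{resulting $2$-path}\\ \hline
1&\{4\}&\{2,3\}&423\\
2&\{1\}&\{3,4\}&134\\
3&\{1,2\}&\{4\}&124\\
4&\{2,3\}&\{1\}&231
\end{array}
\]
In each row the coefficient drops from $\beta^2$ to $\beta$. Therefore
\[
\Delta(Q)=\beta\bigl(g(4,2,3)+g(1,3,4)+g(1,2,4)+g(2,3,1)-\beta S\bigr).
\]
The paths $134$ and $124$ are in the list above, so $g(1,3,4)+g(1,2,4)\le S$. Next apply (\ref{eq:adm}) with $(x,y,z,w)=(3,2,4,1)$ and with $(x,y,z,w)=(2,3,1,4)$. Since $g$ is invariant under reversal, this gives
\begin{align*}
g(4,2,3)&\le K\bigl(g(4,1,3)+g(1,2,4)+g(2,3,4)\bigr),\\
g(2,3,1)&\le K\bigl(g(2,4,1)+g(1,3,4)+g(1,2,3)\bigr).
\end{align*}
The right-hand sides involve six different paths from the list, so $g(4,2,3)+g(2,3,1)\le KS$. Hence $\Delta(Q)\le\beta(K+1-\beta)S\le0$.
\end{proof}

Claims \ref{cl:in}, \ref{cl:one} and \ref{cl:two} establish (\ref{eq:avg}). The algorithm repeatedly takes a class $U$ with $|U|\ge2$ and splits it at a pivot minimizing $\Phi(\psi_q)$. There are at most $n-1$ splits, each with at most $n$ candidate pivots, and $\Phi$ can be evaluated with $O(n^3)$ operations. Theorem \ref{thm:round} is proved.

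\medskip
The three claims also give a bound for each individual pivot, which we will use in Section \ref{sec:few}:
\begin{equation}\label{eq:single}
g(T_{\psi_q}[t])\le K\,g\bigl(T_\psi[t\cup\{q\}]\bigr)
\qquad\text{for all } q\in U \text{ and } t\in\tbinom V3 .
\end{equation}

\section{Applications}\label{sec:app}

We first prove the two directions of Theorem \ref{thm:equiv}. The remaining subsections give further consequences of Theorem \ref{thm:round}.

\subsection{An approximation algorithm}\label{sec:alg}

A tournament can be encoded by signs $s_{uv}=-s_{vu}\in\{\pm1\}$, where $s_{uv}=1$ means $u\to v$. There is one variable for each unordered pair. The element $y$ is the middle of a $2$-path on $\{x,y,z\}$ exactly when the equation
\begin{equation}\label{eq:lin}
s_{xy}=s_{zy}
\end{equation}
fails. Give this equation the weight $g(x,y,z)$, and omit equations of weight zero. Then $g(T)$ is the weight of the violated equations. Each equation requires two variables to be equal or to be opposite.

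An unweighted system of such equations, possibly with repetitions, is an instance of Min UnCut. Take a vertex for each variable. For each equation, join its two variables by a path with new inner vertices, of length two if they should be equal and of length three if they should be opposite. The resulting graph is simple. In any bipartition, the path of a violated equation contains an uncut edge. Conversely, any assignment extends to a bipartition with exactly one uncut edge for each violated equation.

Theorem \ref{thm:equiv}(i) follows from Lemma \ref{lem:four} and the next result.

\begin{theorem}\label{thm:alg}
Suppose that Min UnCut has a polynomial time $\alpha(m)$-approximation, where $\alpha\ge1$ is nondecreasing. Given the rational values of a $K$-admissible triple cost $g$, one can find in polynomial time a linear order whose cost is at most $9K^2(\alpha(n^9)+1)$ times the minimum.
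\end{theorem}

\begin{proof}
Let $\tau=\min_Tg(T)$, and write $\alpha$ for $\alpha(n^9)$. By Theorem \ref{thm:round} it suffices to find a tournament of cost at most $(\alpha+1)\tau$. We remove the weights by a standard scaling argument.

Let $M\le n^3/2$ be the number of equations (\ref{eq:lin}). Let $\lambda\ge0$ be the least number such that the equations of weight greater than $\lambda$ have a common solution. Consistency can be checked by a graph search, so $\lambda$ is easy to compute. If $\lambda=0$ we obtain a tournament of cost zero. Otherwise the equations of weight at least $\lambda$ are inconsistent, and
\[
\lambda\le\tau\le M\lambda .
\]

Every optimal assignment satisfies all equations of weight greater than $M\lambda$. We use them to eliminate variables by substitution, which leaves the optimum unchanged. Discard the equations that have become identically true or identically false, and let $c$ be the weight of the false ones. Replace each remaining equation, of weight $\omega$ say, by $\lfloor M\omega/\lambda\rfloor\le M^2$ unweighted copies.

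The graph $G$ of this system has at most $\binom n2+2M^3\le n^9$ vertices, and $\uc(G)\le(M/\lambda)(\tau-c)$. The assumed algorithm gives an assignment violating at most $\alpha\,\uc(G)$ copies. Rounding has removed less than $\lambda/M$ from the weight of each equation. So the corresponding tournament has cost at most
\[
c+\alpha(\tau-c)+\lambda\le(\alpha+1)\tau. \qedhere
\]
\end{proof}

\subsection{The converse reduction}\label{sec:hard}

Let $G=(W,E)$ be a graph with $m$ vertices and let $D$ be a set of $N$ new elements. Define a symmetric matrix $A=A(G,N)$ on $W\cup D$ by setting $A_{uv}=0$ if $uv\in E$, and $A_{uv}=1$ otherwise. A triple $(x,y,z)$ is non-Robinson exactly when $xz\notin E$ and at least one of $xy,yz$ belongs to $E$. In that case $\delta(x,y,z)=1$.

Given an order $\pi$, each $d\in D$ partitions $W$ into the vertices before $d$ and those after $d$. Let $e_\pi(d)$ be the number of edges of $G$ left uncut by this partition.

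\begin{lemma}\label{lem:hard}
For every order $\pi$ of $W\cup D$ and every $p\ge0$,
\[
\sum_{d\in D}e_\pi(d)\ \le\ \Gamma_p(A,\pi)\ \le\ \sum_{d\in D}e_\pi(d)+\binom m3 .
\]
\end{lemma}

\begin{proof}
A $3$-element set with at least two elements in $D$ contains no edge of $G$ and contributes nothing. A set $\{u,v,d\}$ with $u,v\in W$ and $d\in D$ contributes $1$ if $uv\in E$ and $d$ is not between $u$ and $v$, and contributes $0$ otherwise. Each $3$-element subset of $W$ contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}(ii)]
If $G$ is bipartite we solve the instance exactly, so assume $\uc(G)\ge1$. Take $N=m^3$, so that $A$ has size at most $2m^3$. Placing $D$ between the two sides of an optimal bipartition shows that
\[
\Gamma_p(A)\le N\,\uc(G)+\binom m3\le2N\,\uc(G).
\]
Let $\pi$ be the order returned by the assumed algorithm. By Lemma \ref{lem:hard}, some $d\in D$ satisfies
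\[
e_\pi(d)\le\Gamma_p(A,\pi)/N\le2\alpha(2m^3)\,\uc(G).
\]
We return the best of the $N$ bipartitions defined by the elements of $D$.
\end{proof}

\subsection{Certifying that a matrix is far from Robinsonian}

A {\em packing} assigns nonnegative numbers to finitely many inverting walks so that, for each non-Robinson triple $(x,y,z)$, the walks using it receive at most $\delta(x,y,z)^p$ in total. Its {\em value} is the sum of all the numbers. Every packing has value at most $\tau_p(A)\le\Gamma_p(A)$. It is thus an easily checked lower bound on the cost of every order.

\begin{corollary}\label{cor:pack}
Fix an integer $p\ge0$. Given a rational symmetric matrix $A$ of size $n\ge3$, one can find in polynomial time a packing of value $\Omega(\Gamma_p(A)/\log n)$.
\end{corollary}

\begin{proof}
We use the theorem of Garg, Vazirani and Yannakakis \cite{GVY}: in an undirected graph with edge capacities and $k\ge2$ terminal pairs, the minimum capacity of a multicut is at most $O(\log k)$ times the maximum value of a multiflow.

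Apply it to the graph whose nodes are the ordered pairs and whose edges are the steps. Give each step the weight of its triple as capacity, and take all $\{(u,v),(v,u)\}$ as terminal pairs. The triples used by the edges of a multicut meet every inverting walk, so each multicut has capacity at least $\tau_p(A)$. Hence a maximum multiflow has value $\Omega(\tau_p(A)/\log n)$. It can be found by linear programming and decomposed into polynomially many paths, which are inverting walks.

Each triple corresponds to exactly two edges, so half of this flow is a packing. The result now follows from Theorem \ref{thm:main}.
\end{proof}

Weighted asteroidal triples suffice to certify that $\Gamma_0(A)>0$ \cite{LST}. However, Theorem \ref{thm:main} and Corollary \ref{cor:pack} both fail if one keeps only the inverting walks that come from them.

\begin{proposition}\label{prop:at}
For every $N\ge1$ there are a $0/1$ matrix $A$ of size $N+5$ with $\Gamma_0(A)\ge N$, and a set $F$ of at most $30$ triples, with the following property. For every weighted asteroidal triple and every choice of its three avoiding paths, one of the paths uses a member of $F$.
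\end{proposition}

\begin{proof}
Let $G=(W,E)$ be the cycle of length five and let $A=A(G,N)$. Since $\uc(G)=1$, Lemma \ref{lem:hard} gives $\Gamma_0(A)\ge N$. Let $F$ consist of the non-Robinson triples inside $W$. There are at most $3\binom53=30$ of them.

Up to reversal, every other non-Robinson triple has the form $(u,y,d)$ with $uy\in E$ and $d\in D$. Consider a path with distinct ends that avoids an element $y$ and uses no member of $F$. Then $y\in W$, and each end of the path is in $D$ or is a neighbor of $y$ in $G$. A weighted asteroidal triple with three such paths would therefore be a triangle of $G$, which does not exist.
\end{proof}

\subsection{Matrices with few violations}\label{sec:few}

When only a few triples have to be violated, the logarithmic loss can be avoided.

\begin{corollary}\label{cor:few}
Let $A$ be a symmetric matrix and let $k\ge0$ be an integer.
\begin{description}
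\item[(i)] In time $2^kn^{O(1)}$ one can either conclude that $\Gamma_0(A)>k$, or find an order with at most $9k$ non-Robinson triples.
\item[(ii)] For fixed $k$, one can decide in polynomial time whether $\Gamma_0(A)\le k$, and find a corresponding order if so.
\end{description}
\end{corollary}

\begin{proof}
Let $g=\delta^0$.

(i) The system (\ref{eq:lin}) is unweighted, and its graph $G$ satisfies $\uc(G)=\tau_0(A)$. The edge bipartization algorithm of \cite{GGHNW} finds a bipartition with at most $k$ uncut edges, if there is one, in time $2^kn^{O(1)}$. If there is none, then $\Gamma_0(A)\ge\tau_0(A)>k$. Otherwise apply Theorem \ref{thm:round}.

(ii) Call a tournament {\em safe} if no $2$-path of positive cost has two of its elements in a common cyclic triangle. Suppose that $T_\psi$ is safe and that splitting at $q$ reverses an arc inside $t$. Then $t\cup\{q\}$ contains a cyclic triangle, which shares at least two elements with each $3$-element subset of $t\cup\{q\}$. So $g(T_\psi[t\cup\{q\}])=0$, and by (\ref{eq:single}) the new cost of $t$ is zero.

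Thus splitting creates no new $2$-path of positive cost. By Lemma \ref{lem:split} it creates no new cyclic triangle either, so $T_{\psi_q}$ is safe. Consequently, any sequence of splits turns a safe tournament into an order of no greater cost.

Now try every set $F$ of at most $k$ non-Robinson triples, and every linear order $\rho$ of the elements occurring in $F$. Impose the following conditions on a tournament:
\begin{itemize}
\item equation (\ref{eq:lin}) holds for every non-Robinson triple outside $F$;
\item whenever $u\prec_\rho v$, we have $u\to v$, and no $z$ satisfies $v\to z\to u$.
\end{itemize}
This is an instance of $2$-SAT. Every solution is a safe tournament of cost at most $k$. Conversely, an order of cost at most $k$ is a solution for its own set $F$ of non-Robinson triples and its induced order $\rho$.
\end{proof}

\subsection{Rectangular data and concluding remarks}

Seriation is also applied directly to a rectangular matrix $B$ whose columns are indexed by $V$. The aim is then to order the columns so that every row is unimodal \cite{Ken}. For a $0/1$ matrix this is the consecutive-ones property. The failure of unimodality is measured by
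\[
g(x,y,z)=\sum_r h_r(x,y,z)^p,\qquad h_r(x,y,z)=\bigl[\min\{B_{rx},B_{rz}\}-B_{ry}\bigr]_+ .
\]
For $p=0$, the cost of an order is the number of three-term valleys in its rows.

\begin{corollary}
For every fixed integer $p\ge0$ and rational $B$, this cost can be minimized within a factor $O(\sqrt{\log n})$ in randomized polynomial time. The factor does not depend on the number of rows.
\end{corollary}

\begin{proof}
For each row $r$ and distinct $x,y,z,w$,
\begin{align*}
\min\{B_{rx},B_{rz}\}&\le\min\{B_{rw},B_{rz}\}+h_r(x,w,z)\\
&\le B_{ry}+h_r(w,y,z)+h_r(x,w,z).
\end{align*}
So $h_r$ is $1$-admissible. As in Lemma \ref{lem:four}, $h_r^p$ is $K$-admissible with $K=\max\{1,3^{p-1}\}$, and so is the sum $g$. Now apply Theorems \ref{thm:alg} and \ref{thm:acmm}.
\end{proof}

Minimum linear arrangement with nonnegative edge weights $\omega_{xz}$ corresponds, up to the additive constant $\sum\omega_{xz}$, to the cost $g(x,y,z)=\omega_{xz}$. This cost ignores the middle element and is trivially admissible.

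We leave two questions open. The first is the best constant in Theorem \ref{thm:main}. The second concerns a different measure of error. Our results charge for violated inequalities, whereas changing a single entry of $A$ can repair many inequalities at once. They therefore do not decide whether the entrywise $\ell_1$ distance to the nearest Robinsonian matrix can be approximated within a constant factor.

\end{document}
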